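\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\oS}{\overline{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
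\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{Fano varieties which are not $F$-thick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Frobenius pushforwards of the structure sheaf need not generate the bounded derived category of a smooth Fano variety. In every characteristic $p>0$, generation fails for a general hypersurface of degree $n+1$ in $\PP^{n+1}$ once $n$ is large relative to $p$, and we determine the subcategory that is generated. As a consequence, it also fails for a rational Fano variety with a full exceptional collection of line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety $X$ in characteristic $p$ carries a canonical sequence of coherent sheaves, the Frobenius pushforwards $F^e_\ast\cO_X$. On several classical Fano varieties they generate $\Db(X)$. We prove that this is not a general feature of Fano varieties.

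\subsection{What is known}

Ballard--Iyengar--Lank--Mukhopadhyay--Pollitz \cite{BILMP} proved that if $X$ is a Noetherian $F$-finite scheme and $G$ generates $\operatorname{Perf}(X)$, then $F^e_\ast G$ is a classical generator of $\Db(X)$ for $e\gg0$. Lank--Peng \cite{LP} extended this to concentrated $F$-finite stacks with quasi-finite separated diagonal. These generators depend on the choice of $G$, and both papers ask when $G=\cO_X$ suffices. Following \cite{BILMP}, one calls $X$ \textit{$F$-thick} if some $F^e_\ast\cO_X$ is a classical generator.

The $F$-thick varieties include projective spaces, some quadrics, and blowups of $\PP^2$ in at most four general points \cite{BILMP}. They also include flag varieties in large characteristic \cite{BMR} and smooth toric varieties \cite{HHL,FH}; see \cite{Dosaev} for refinements in the toric case. Curves of positive genus and abelian varieties are not $F$-thick \cite{BILMP}, and the genus obstruction persists for tame stacky curves \cite{LP}.

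The authors of \cite{BILMP} observe a significant overlap between $F$-thickness and the existence of a full exceptional collection. For smooth complete intersections, they reduce $F$-thickness to generation of the Kuznetsov component. Mallory \cite{Mallory} showed that $F^e_\ast\cO_X$ is not tilting on many Fano varieties, by exhibiting higher self-extensions. That leaves generation undecided. To our knowledge, no smooth Fano variety has been shown not to be $F$-thick.

\subsection{What we do}

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, \textit{general} means belonging to a nonempty Zariski open set.

\subsubsection{Failure of generation}

A general hypersurface of degree $n+1$ in $\PP^{n+1}_k$ is a smooth, globally $F$-regular Fano variety. Our main result describes everything that can be built from the Frobenius pushforwards of its structure sheaf.

\begin{theorem}\label{thm:main}
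There is an integer $n_0$, depending only on $p$, with the following property. Let $n\geq n_0$ and let $X\subseteq\PP^{n+1}_k$ be a general hypersurface of degree $n+1$. There are vector bundles $E_0=\cO_X,E_1,E_2,\ldots$ on $X$, with $\End(E_b)=k$ and $\Hom(E_a,E_b)=0$ for $a\neq b$, such that for every $e\geq0$:
\begin{enumerate}
\item the thick subcategory $\langle F^e_\ast\cO_X\rangle$ consists of the bounded complexes whose cohomology sheaves are iterated extensions of $E_0,\ldots,E_e$;
\item $F^e_\ast\cO_X$ is a direct sum of exactly $e+1$ indecomposable bundles.
\end{enumerate}
In particular, $X$ is not $F$-thick. Moreover, there is a nonzero $K\in D_{\operatorname{qc}}(X)$ such that $\mathbf{R}\Gamma(X,F^{e\ast}K)=0$ for all $e\geq0$.
\end{theorem}

See \S\ref{sec:generation}. Thus no nonzero torsion sheaf can be built from the $F^e_\ast\cO_X$, even if all $e$ are allowed.

The bundles are explicit. Put $Q_0=\cO_X$, let $Q_{b+1}$ be the quotient of $F_\ast(Q_b(p-1))$ by the subsheaf generated by global sections, and put $E_b=Q_b^\vee$. The difficulty is to control infinitely many such steps. The proof has three parts:
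\begin{itemize}
\item (Cartier operators) The sections of $F^e_\ast\cO_X(a)$ of low degree span a sum of line bundles. This sum splits off after multiplication by any form of a certain degree, which is small compared with $n$ and independent of $e$. We use one degeneration of $X$ for the last Frobenius and a different one for all the preceding ones. See Proposition~\ref{prop:split}.
\item (Perfection) A vanishing theorem for tensor forms, combined with matrix factorizations, determines the new sections which Frobenius pushforward creates on the perfection of $X$. See Proposition~\ref{prop:acm}.
\item (Iteration) Frobenius pushforward divides the degree needed for a splitting by $p$. Hence $Q_b$ is a retract of $(F^b_\ast\cO_X)^\vee$ up to forms of a degree independent of $b$. It follows that $Q_b$ has a one-dimensional space of sections on the perfection. See Propositions~\ref{prop:uniform} and~\ref{prop:one}.
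\end{itemize}

\begin{remark}
\hfill
\begin{enumerate}
\item The theorem holds on a single Zariski open set for all $e$. In particular, there are examples over $\overline{\mathbb{F}}_p$.
\item Our method needs $n$ to be large relative to $p$, and we have not optimized $n_0$. It does not decide the case of fixed $n$ and large $p$, nor that of special smooth hypersurfaces of degree $n+1$.
\end{enumerate}
\end{remark}

Generation still fails if one also asks for rationality and a full exceptional collection.

\begin{corollary}\label{cor:rational}
For $n\geq n_0$, let $Y\subseteq\PP^{n+1}\times|\cO_{\PP^{n+1}}(n+1)|$ be the universal hypersurface. Then $Y$ is a smooth rational Fano variety with a full exceptional collection of line bundles, and $Y$ is not $F$-thick.
\end{corollary}

\subsubsection{$F$-pure thresholds}

Pukhlikov \cite{Pukhlikov} proved that a general complex Fano hypersurface of index one and large dimension has global log canonical threshold one. The first part of our proof gives the analogue for the $F$-pure thresholds of \cite{TW}.

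\begin{corollary}\label{cor:fpt}
For $X$ as in Theorem~\ref{thm:main} and $j\geq1$, every divisor in $|-jK_X|$ has $F$-pure threshold at least $1/j$ at each of its points.
\end{corollary}

See \S\ref{sec:splitting}. These thresholds are local. They differ from the ones in the Frobenius $\alpha$-invariant of \cite{Pande}, which is defined by global splittings.

\section{Preliminaries}

We write $F$ for the absolute Frobenius, and $q$ always denotes a power of $p$. Since $k$ is perfect, Frobenius-semilinear bijections preserve dimension. We use this without comment.

\subsection{Generation}

For a collection $\mathcal{S}$ of objects in a triangulated category, $\langle\mathcal{S}\rangle$ is the smallest thick subcategory containing $\mathcal{S}$. An object $G$ is a \textbf{classical generator} if $\langle G\rangle$ is the whole category.

\begin{lemma}[Ringel]\label{lem:ringel}
Let $\{E_b\}$ be coherent sheaves on a projective variety with $\End(E_b)=k$ and $\Hom(E_a,E_b)=0$ for $a\neq b$. Let $\mathcal{A}$ be the category of sheaves having a finite filtration with quotients among the $E_b$. Then the thick subcategory generated by the $E_b$ consists of the bounded complexes with cohomology in $\mathcal{A}$.
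\end{lemma}

\begin{proof}
By \cite[\S1.2]{Ringel}, $\mathcal{A}$ is closed under kernels, cokernels and extensions. So the complexes in question form a thick subcategory. Each of them is built from the $E_b$.
\end{proof}

\subsection{Hypersurfaces}

Put $N=n+2$, $d=n+1$, $S=k[x_1,\ldots,x_N]$, $\fm=(x_1,\ldots,x_N)$ and $\PP=\operatorname{Proj}S$. For $f\in S_d$, put $R=S/(f)$ and $X=\operatorname{Proj}R$. From \S\ref{sec:splitting} on, $X$ is smooth and $n\geq2$. Then $\omega_X=\cO_X(-1)$, $H^0(\cO_X(j))=R_j$, and $H^i(\cO_X(j))=0$ for $0<i<n$. The bound implicit in $N\gg0$ depends only on $p$ and on the real constants chosen beforehand.

For a coherent sheaf $G$ on $X$, set $\Phi G:=F_\ast(G(p-1))$. The functor $\Phi$ is exact and preserves vector bundles. The projection formula gives $\Phi(G(pi))=(\Phi G)(i)$. Under this identification, $\Phi$ takes multiplication by $v^p$ to multiplication by $v$, for $v\in S_i$. Duality for $F^e$ gives
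\begin{equation}\label{eq:P}
P_e:=\Phi^e\cO_X=F^e_\ast\cO_X(p^e-1)\cong(F^e_\ast\cO_X)^\vee .
\end{equation}

\subsection{Frobenius powers}

When $q$ is understood, we write $\oS=S/\fm^{[q]}$. Let $\Tr_q\colon S\to S$ be the additive map with $\Tr_q(v^qh)=v\Tr_q(h)$ which sends $(x_1\cdots x_N)^{q-1}$ to $1$ and every other monomial with exponents below $q$ to $0$. As in \cite{Fedder}, a \textbf{Cartier operator of level $q$} is a map
\[
\phi\colon S\to S,\qquad\phi(h)=\Tr_q(f^{q-1}gh),
\]
where we take $g$ homogeneous. It sends $(f)$ into $(f)$, and $\fb^{[q]}$ into $\fb$ for every ideal $\fb$. A composite of operators of levels $q$ and $q'$ is an operator of level $qq'$.

We need two consequences of the freeness of $S$ over its subring of $q$-th powers. Let $\fb$ be a homogeneous ideal.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If a form $h$ is not in $\fb^{[q]}$, then there is a monomial $g$ such that $\Tr_q(gh)\notin\fb$ and $\deg\Tr_q(gh)\leq\deg(h)/q$.
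\item\label{F2} Suppose $\fb\supseteq\fm^{[q]}$, and let $A$ be a form such that $A\colon S/\fm^{[q]}\to S/\fb$ is injective on elements of degree at most $D$. Then $A^{q'}\colon S/\fm^{[qq']}\to S/\fb^{[q']}$ is injective on elements of degree at most $Dq'$.
\end{enumerate}
For \ref{F1}, expand $h$ in the monomial basis. For \ref{F2}, use $(\fb^{[q']}:A^{q'})=(\fb:A)^{[q']}$.

\section{Cartier operators}\label{sec:cartier}

We show that, for general $f$, the values of a Cartier operator on forms of low degree can be prescribed. The conditions involved are open, so we test them on special forms, which may be singular.

\subsection{One Frobenius}

The special forms come from a family of almost disjoint sets. We construct it by a greedy argument of Gilbert--Varshamov type.

\begin{lemma}\label{lem:design}
For every $\delta>0$ there is $0<\eta<1/2$ such that the following holds for $\nu\gg0$ and $m=\lfloor\eta\nu\rfloor$. There are an integer $s\geq m$ with $z:=ps+1\leq\delta\nu$, and subsets $Z_{I,w}\subseteq\{1,\ldots,\nu\}$ of size $z$, indexed by the subsets $I$ of size $m$ and the monomials $w$ of degree $s$ in $\nu$ variables, such that:
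\begin{enumerate}
\item $I\subseteq Z_{I,w}$;
\item each $Z_{I,w}$ has more than $m$ elements outside the union of any $p-1$ or fewer members with other indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sigma>0$ small in terms of $p$ and $\delta$, and then $\eta$ small in terms of $\sigma$. Put $s=\lceil\sigma\nu\rceil$ and $\rho=\lceil(1+\frac1{2p})s\rceil$. We choose the sets one at a time, so that $Z_{I,w}\setminus I$ meets each earlier set in fewer than $\rho$ elements.

A random set of size $z$ containing $I$ violates this for a given earlier set with probability at most $2^z(z/\nu)^\rho$. There are at most $(3\nu/m)^m(6\nu/s)^s$ indices. As $\nu\to\infty$, the logarithm of the product of these two numbers, divided by $s$, tends to
\[
\frac\eta\sigma\log\frac3\eta+\log\frac6\sigma+p\log2+\Bigl(1+\frac1{2p}\Bigr)\log(p\sigma).
\]
This is negative for our choice of $\sigma$ and $\eta$, so a suitable set exists at every step.

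Two members with different indices share at most $m+(1+\frac1{2p})s$ elements. So the number of elements in (2) exceeds $s/2-(p-1)m$, which is at least $m$.
\end{proof}

\begin{lemma}\label{lem:one}
For every $\delta>0$ there is $0<\eta<1/2$ such that, for $N\gg0$ and general $f$, some integer $0\leq t\leq\delta N$ has the following property. Given $j\leq\eta N$, a linear functional $\lambda$ on $(S/\fm^{[p]})_j$ and $u\in S_t$, there is a Cartier operator $\phi$ of level $p$ with $\phi(h)=\lambda(h)^{1/p}u$ for all $h\in S_j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:design} with $\nu=N$, and put $t=ps$. Fix $0\leq j\leq m$. Let $\mathcal{M}$ be the set of monomials with exponents below $p$ whose degree is among $j,j-p,j-2p,\ldots$. Every monomial of degree $j$ is a $p$-th power times an element of $\mathcal{M}$. So it suffices to prove surjectivity of
\begin{equation}\label{eq:surj}
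S_{pt+p-1-j}\longrightarrow\bigoplus_{h\in\mathcal{M}}S_{t-(j-\deg h)/p},\qquad g\longmapsto\bigl(\Tr_p(f^{p-1}gh)\bigr)_h .
\end{equation}
Up to taking $p$-th roots of coordinates, this is a linear map whose matrix is polynomial in the coefficients of $f$. Hence surjectivity is an open condition. We check it for
\[
f=\sum_{\iota=(I,w)}w^p\,y_\iota,\qquad y_\iota:=\prod_{i\notin Z_\iota}x_i ,
\]
which has degree $ps+N-z=d$.

Fix $h_0\in\mathcal{M}$ and monomials $w_1,\ldots,w_{p-1}$ of degree $s$. Choose $I$ containing the indices of the variables in $h_0$, and put $\iota_a=(I,w_a)$. The monomial $\pi=h_0\prod_ay_{\iota_a}$ has exponents below $p$. Put $g_0=(x_1\cdots x_N)^{p-1}/\pi$. For $h\in\mathcal{M}$,
\[
\Tr_p(f^{p-1}g_0h)=\sum_{\iota'_1,\ldots,\iota'_{p-1}}w'_1\cdots w'_{p-1}\,\Tr_p\Bigl(g_0h\prod_ay_{\iota'_a}\Bigr),
\]
where $\iota'_a=(I'_a,w'_a)$. If $\deg h<\deg h_0$, every term vanishes for degree reasons. If $\deg h=\deg h_0$, a term is nonzero exactly when $h\prod_ay_{\iota'_a}=h_0\prod_ay_{\iota_a}$.

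Given such an equality, cancel the indices common to the two lists. Suppose some $\iota_a$ remains. By Lemma~\ref{lem:design}(2), more than $m$ elements $i\in Z_{\iota_a}$ lie in none of the remaining sets $Z_{\iota'_b}$. Comparing exponents shows that each such $x_i$ divides $h_0$, contradicting $\deg h_0\leq m$. So the two lists agree up to order, and $h=h_0$.

Thus the operator given by $g_0$ kills every $h\neq h_0$ in $\mathcal{M}$ of degree at most $\deg h_0$. It sends $h_0$ to $w_1\cdots w_{p-1}$ times a divisor of $(p-1)!$, which is a unit. Replacing $g_0$ by $v^pg_0$ multiplies all values by $v$. Every degree in the target of \eqref{eq:surj} is at least $(p-1)s$, so each monomial in the $h_0$-component is obtained in this way. Surjectivity follows by descending induction on $\deg h_0$.
\end{proof}

\subsection{Iterates}

Next we reduce an arbitrary level to level $p$.

\begin{lemma}\label{lem:many}
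For every $0<\delta<1$ there is $\epsilon>0$ such that the following hold for $N\gg0$ and general $f$, simultaneously for all $q\geq p$ and $j\leq\epsilon Nq$.
\begin{enumerate}
\item The map $f\colon\oS_{j-d}\to\oS_j$ is injective.
\item If $h\in S_j$ is not in $(f)+\fm^{[q]}$, then there is a Cartier operator $\phi$ of level $q/p$ with $\phi(h)\notin\fm^{[p]}$ and $\deg\phi(h)\leq\delta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_1=q/p$, $m=\lfloor\delta N/2\rfloor$ and $\fa=\fm^{[p]}+\fm^{2m+1}$. Every $f\in S_d$ lies in $\fa$, so there is a complex
\begin{equation}\label{eq:complex}
0\longrightarrow\oS_{j-d}\xrightarrow{\ f\ }\oS_j\xrightarrow{\ f^{q_1-1}\ }S/\fa^{[q_1]} .
\end{equation}
By \ref{F1}, its exactness implies (1) and (2) for the pair $(q,j)$.

\smallskip
\textit{Step 1: two forms.}
Write $S=S'\otimes S''$, where $S''$ has $\nu''=\lceil\delta N/4\rceil$ of the variables and $S'$ has the other $\nu'$. Let $\fa'\subseteq S'$ be generated by the $p$-th powers of the variables and the forms of degree $m+1$. Define $\fa''\subseteq S''$ likewise, so that $\fa\subseteq\fa'S+\fa''S$. A monomial with exponents $e_i$ lies outside $(\fa')^{[q_1]}$, respectively $(\fa'')^{[q_1]}$, exactly when
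\begin{equation}\label{eq:outside}
e_i<q\ \text{ for all }i,\qquad\text{and}\qquad\sum_i\lfloor e_i/q_1\rfloor\leq\delta N/2 .
\end{equation}

Apply Lemma~\ref{lem:design}, with $\delta/8$ in place of $\delta$, to each of the two sets of variables. Let $\eta$ be the resulting constant and put $\mu=\lfloor\eta\nu''\rfloor$. In either family, any $\mu$ variables lie in some member, and $|Z\setminus Z'|>\mu$ for distinct members. Fix a power $r\geq16/\delta$ of $p$. Choose $\epsilon$ with $2\epsilon pr\leq\eta\delta/4$ and $2\epsilon p\leq\delta/8$.

For each $Z$ in the first family, choose a monomial $A_Z\in S'_d$ whose exponents are $0$ on $Z$ and $1$ or $2$ elsewhere. The exponent $2$ occurs $\nu''-1+|Z|\leq3\delta N/8$ times. For each $Z$ in the second family, choose a monomial $B_Z\in S''_d$ whose exponents are $0$ on $Z$ and between $1$ and $r$ elsewhere. This is possible because $r(\nu''-|Z|)\geq d$. Put $A=\sum A_Z$ and $B=\sum B_Z$.

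We claim that for every $q$ there are $a,b\geq0$ with $a+b=q_1-1$ such that
\begin{equation}\label{eq:AB}
A^a\colon\overline{S'}\to S'/(\fa')^{[q_1]}\qquad\text{and}\qquad B^b\colon\overline{S''}\to S''/(\fa'')^{[q_1]}
\end{equation}
are injective on elements of degree at most $2\epsilon Nq$.

Suppose first that $q_1\leq r$, so that these degrees are at most $\mu$. Let $h\in S'$ be a form of such a degree, containing a monomial $h_0\notin\fm^{[q]}$. Choose $Z$ containing the variables of $h_0$. Every $A_{Z'}$ with $Z'\neq Z$ involves more than $\mu$ variables of $Z$. Hence the coefficient of $A_Z^ah_0$ in $A^ah$ equals that of $h_0$ in $h$. For $a=q_1-1$, the monomial $A_Z^ah_0$ satisfies \eqref{eq:outside}, the sum being at most $3\delta N/8+2\epsilon pN$. The assertion for $b=0$ is immediate from \eqref{eq:outside}. This proves the claim for $q_1\leq r$.

For $q_1=r$, the same argument shows that multiplication by $B$ is injective in \eqref{eq:AB}, the sum now being at most $d/r+2\epsilon pN$. If $q_1=rq'$, then \ref{F2} gives injectivity of $A^{(r-1)q'}$ and of $B^{q'}$ in the required degrees. So we may take $a=(r-1)q'$ and $b=q'-1$.

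\smallskip
\textit{Step 2: for $f=A-B$, the complex \eqref{eq:complex} is exact for all $q$ and $j\leq2\epsilon Nq$.}
Grade $\oS=\overline{S'}\otimes\overline{S''}$ by the degree in the second factor. If $j<d$, the first term of \eqref{eq:complex} is zero. Otherwise $q_1>r$ and $a\geq1$, so $A$ is injective on $\overline{S'}$ in degrees at most $j$. Looking at lowest components shows that the first map is injective.

Choose a graded vector space complement $M$ of $B\overline{S''}$ in $\overline{S''}$. By repeatedly replacing $B$ with $A$, every element of $\oS_j$ is congruent modulo $f$ to some $h\in(\overline{S'}\otimes M)_j$. It suffices to show that a nonzero such $h$ is not killed by the second map.

Let $h_i$ be the highest nonzero component of $h$. We have $f^{q_1-1}=\sum_{l=0}^{q_1-1}A^{q_1-1-l}B^l$. So the component of $f^{q_1-1}h$ in degree $i+bd$ is $B^b\xi$, where
\[
\xi=A^ah_i+A^{a-1}Bh_{i-d}+A^{a-2}B^2h_{i-2d}+\cdots .
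\]
The image of $\xi$ in $S'/(\fa')^{[q_1]}\otimes\overline{S''}_i$ is nonzero, since projecting the second factor to $M$ gives $A^ah_i\neq0$. By \eqref{eq:AB}, $B^b\xi$ is nonzero in $S'/(\fa')^{[q_1]}\otimes S''/(\fa'')^{[q_1]}$. This ring is a quotient of $S/\fa^{[q_1]}$, which proves exactness.

\smallskip
\textit{Step 3: general $f$.}
Fix a power $q_0\geq1/\epsilon$ of $p$. Exactness of \eqref{eq:complex} is open in $f$. So for general $f$ it holds for the finitely many pairs with $q\leq q_0$ and $0\leq j\leq2\epsilon Nq$. We deduce the lemma for $q=q_0q'$.

Since $d\leq\epsilon Nq_0$, multiplication by $f$ is injective on $S/\fm^{[q_0]}$ in degrees at most $\epsilon Nq_0$. By \ref{F2}, $f^{q'}$ is injective on $\oS$ in degrees at most $\epsilon Nq$. This gives (1).

Let $h$ be as in (2). Then $f^{q'-1}h\notin((f)+\fm^{[q_0]})^{[q']}$. Indeed, otherwise $f^{q'-1}(h-fh')\in\fm^{[q]}$ for some $h'\in S_{j-d}$, and so $h-fh'\in\fm^{[q]}$. By \ref{F1}, an operator of level $q'$ sends $h$ to a form outside $(f)+\fm^{[q_0]}$ of degree at most $d+\epsilon Nq_0\leq2\epsilon Nq_0$. Now apply the case $q=q_0$ to this form.
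\end{proof}

\begin{proposition}\label{prop:operators}
For every $\delta>0$ there is $0<\epsilon\leq1/4$ such that, for $N\gg0$ and general $f$, some integer $0\leq t\leq\delta N$ satisfies the following for all $q\geq p$ and $j\leq\epsilon Nq$.
\begin{enumerate}
\item The map $f\colon\oS_{j-d}\to\oS_j$ is injective.
\item The ring $\oS/f\oS$ has no socle in degree $j-2$.
\item Given a linear functional $\lambda$ on $(\oS/f\oS)_j$ and $u\in S_t$, there is a Cartier operator $\phi$ of level $q$ with $\phi(h)=\lambda(h)^{1/q}u$ for all $h\in S_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ and $t$ from Lemma~\ref{lem:one}. Apply Lemma~\ref{lem:many} with $\eta$ in place of $\delta$, and shrink $\epsilon$ so that $\epsilon\leq1/4$. This gives (1).

For (2), consider the Koszul cochain complex of $x_1,\ldots,x_N$ on $\oS$. By the K\"unneth formula, its $H^0$ and $H^1$ are represented by tuples of forms of degree $N(q-1)$ and $(N-1)(q-1)$ respectively. Both numbers are at least $Nq/4\geq j$. Suppose $h\in\oS_{j-2}$ satisfies $x_ih=fg_i$ for all $i$. By (1), $x_ig_l=x_lg_i$. Hence $g_i=x_ig$ for some $g$. Then $h-fg$ is killed by every $x_i$, and so it vanishes.

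For (3), let $\phi_1$ be an operator of level $q/p$ sending $S_j$ to $S_{j'}$, where $j'\leq\eta N<d$. It induces a map $(\oS/f\oS)_j\to(S/\fm^{[p]})_{j'}$. If $\lambda'$ is a functional on the target, then $\lambda(h)=\lambda'(\phi_1(h))^{q/p}$ is a functional on the source. For such a $\lambda$, we obtain $\phi$ by composing $\phi_1$ with the operator which Lemma~\ref{lem:one} attaches to $\lambda'$ and $u$. By Lemma~\ref{lem:many}(2), these functionals have zero common kernel, so they span the dual space. The functionals for which $\phi$ exists form a subspace, and (3) follows.
\end{proof}

\section{Splitting in low degrees}\label{sec:splitting}

We restate Proposition~\ref{prop:operators} in terms of vector bundles. Write $\Gamma_\ast G=\bigoplus_iH^0(X,G(i))$, viewed as a graded $S$-module.

\begin{definition}
A vector bundle $G$ on $X$ is \textbf{$C$-free} if $\Tor_1^S(\Gamma_\ast G,k)$ vanishes in degrees at most $C$. In this case, the minimal generators of $\Gamma_\ast G$ of degrees $c_l\leq C$ define a morphism
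\[
G_{\leq C}:=\bigoplus_l\cO_X(-c_l)\longrightarrow G .
\]
We say $G$ is \textbf{$(C,t)$-split} if it is $C$-free and, for every $u\in S_t$, the multiplication $u\colon G_{\leq C}\to G_{\leq C}(t)$ factors through $G_{\leq C}\to G$. A morphism $P\to Q$ is \textbf{$c$-liftable} if, for every $u\in S_c$, the multiplication $u\colon Q\to Q(c)$ lifts to $P(c)$.
\end{definition}

\begin{remark}\label{rmk:basic}
If $G$ is $C$-free, then $\Gamma_\ast G_{\leq C}\to\Gamma_\ast G$ is bijective in degrees at most $C$. So a morphism $\cO_X(-i)\to G$ with $i\leq C$ factors uniquely through $G_{\leq C}$. If $G$ is $(C,t)$-split, then $G_{\leq C}$ is a subbundle of $G$, since at each point some $u$ is nonzero. Moreover, $G(i)$ is then $(C-i,t)$-split. All three conditions persist when $C$ decreases, or when $t$ or $c$ increases.
\end{remark}

\begin{proposition}\label{prop:split}
In the situation of Proposition~\ref{prop:operators}, the bundle $F^e_\ast\cO_X(a)$ is $(C,t)$-split whenever $q=p^e\geq p$ and $a+Cq\leq\epsilon Nq$.
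\end{proposition}

\begin{proof}
Let $G=F^e_\ast\cO_X(a)$. The module $\Gamma_\ast G=\bigoplus_iR_{a+iq}$, on which $S$ acts through $q$-th powers, has the free resolution $f\colon\bigoplus_iS_{a+iq-d}\to\bigoplus_iS_{a+iq}$. Modulo $\fm$, its degree $i$ part is $f\colon\oS_{a+iq-d}\to\oS_{a+iq}$. So $G$ is $C$-free by Proposition~\ref{prop:operators}(1), and its minimal generators of degree $i$ give a basis of $(\oS/f\oS)_{a+iq}$.

List the generators of degree at most $C$ as $h_1,h_2,\ldots$, with degrees $c_1\leq c_2\leq\cdots$. Apply Proposition~\ref{prop:operators}(3) to $u\in S_t$ and the functional dual to $h_l$. This gives a morphism $\phi\colon G\to\cO_X(t-c_l)$ which sends $h_l$ to $u$ and kills the other generators of the same degree. It also kills each generator $h_{l'}$ of smaller degree, because
\[
x_1^{c_l-c_{l'}}\phi(h_{l'})=\phi\bigl(x_1^{q(c_l-c_{l'})}h_{l'}\bigr)=0 .
\]
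Taking $S$-linear combinations, we may replace $u$ by any form of degree at least $t$. By triangularity, every morphism $G_{\leq C}\to\cO_X(t-c_l)$ killing $h_1,\ldots,h_{l-1}$ now extends to $G$. This applies to each component of $u\colon G_{\leq C}\to G_{\leq C}(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fpt}]
By Proposition~\ref{prop:split}, $(P_e)_{\leq0}=H^0(P_e)\otimes\cO_X$ is a subbundle of $P_e$. With $q=p^e$, this says that no nonzero section of $\cO_X(q-1)$ lies in $\fm_x^{[q]}$ at a closed point $x$. Hence every nonzero $h\in R_j$ satisfies $h^{\lfloor(q-1)/j\rfloor}\notin\fm_x^{[q]}$ for all $q$. Its $F$-pure threshold is therefore at least $1/j$.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $G$, $P$ and $Q$ be vector bundles on $X$ with $H^0(G(-1))=0$, and let $C\geq0$.
\begin{enumerate}
\item If $G$ is $(C,t)$-split, then so is $G/G_{\leq0}$, and $G\to G/G_{\leq0}$ is $t$-liftable.
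\item Suppose $G$ is $(pC+p-1,t)$-split, and $\Phi(\cO_X(-i))$ is $(C,t')$-split for all $i\geq0$. Then $\Phi G$ is $(C,\lceil t/p\rceil+t')$-split.
\item If $P\to Q$ is $c$-liftable, then $\Phi P\to\Phi Q$ is $\lceil c/p\rceil$-liftable.
\item Suppose $P\to Q$ is $c$-liftable, $P$ is $(C+c,t)$-split, and $Q$ is $(C+c)$-free. Then $Q$ is $(C,c+t)$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $G_{\leq0}=H^0(G)\otimes\cO_X$ is a subbundle. Since $H^1(\cO_X(i))=0$, we have $\Gamma_\ast(G/G_{\leq0})=\Gamma_\ast G/\Gamma_\ast G_{\leq0}$. So the quotient is $C$-free, with $(G/G_{\leq0})_{\leq C}=G_{\leq C}/G_{\leq0}$. An extension $G\to G_{\leq C}(t)$ of $u$ maps $G_{\leq0}$ into $G_{\leq0}(t)$, and hence descends. If $\rho\colon G\to G_{\leq0}(t)$ extends $u$, then $u-\rho\colon G\to G(t)$ kills $G_{\leq0}$ and gives the required lift.

(2) Put $L=G_{\leq pC+p-1}$ and $t''=\lceil t/p\rceil$. The map $\Gamma_\ast\Phi L\to\Gamma_\ast\Phi G$ is bijective in degrees at most $C$, and $\Phi L$ is $(C,t')$-split. So $\Phi G$ is $C$-free and $(\Phi G)_{\leq C}=(\Phi L)_{\leq C}$. For $v\in S_{t''}$, the map $v^p\colon L\to L(pt'')$ extends to $G$. Hence $v\colon\Phi L\to(\Phi L)(t'')$ extends to $\Phi G$. Composing with the splittings of $\Phi L$ handles all products $vu$ with $u\in S_{t'}$, and these span $S_{t''+t'}$.

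(3) Apply $\Phi$ to a lift of $v^p$, for $v\in S_{\lceil c/p\rceil}$.

(4) Let $u\in S_c$ and $u'\in S_t$. Consider the composite
\[
Q\to P(c)\to P_{\leq C+c}(c+t)\to Q_{\leq C+c}(c+t)\to Q_{\leq C}(c+t).
\]
The first map lifts $u$, the second extends $u'$, the third is induced by $P\to Q$, and the last is the projection onto a summand. The first map sends $Q_{\leq C}$ into $P_{\leq C+c}(c)$. By the uniqueness in Remark~\ref{rmk:basic}, the composite restricts to $uu'$ on $Q_{\leq C}$.
\end{proof}

\section{Sections on the perfection}

We compute the sections which the functor $\Phi$ creates on the perfection of $X$.

\begin{notation}
Let $X_\infty\to X$ be the inverse limit of the iterates of Frobenius. For a vector bundle $G$ on $X$, put
\[
\HH^i(G):=H^i(X_\infty,G|_{X_\infty})=\varinjlim_eH^i(X,F^{e\ast}G).
\]
Short exact sequences of bundles give long exact sequences, and $\HH^i(F^\ast G)\cong\HH^i(G)$. We have $\HH^0(\cO_X)=k$. The group $\HH^i(\cO_X(j))$ vanishes if $0<i<n$, or if $i=0$ and $j<0$. Each $H^0(F^{e\ast}G)$ injects into $\HH^0(G)$. As $X_\infty$ is reduced, an element of $\HH^0(G)$ lies in a subbundle as soon as its values at closed points do.
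\end{notation}

\subsection{Tensor forms}

For a vector bundle $W$, let $\T^mW$ be the degree $m$ part of the quotient of $\Sym W$ by the $p$-th powers of local sections of $W$. An exact sequence of bundles $0\to W'\to W\to W''\to0$ gives a filtration of $\T^mW$ with quotients $\T^lW'\otimes\T^{m-l}W''$. If $W$ is a line bundle, then $\T^lW=W^{\otimes l}$ for $0\leq l<p$, and $\T^lW=0$ otherwise.

Part (2) below adapts the characteristic zero vanishing theorem of Br\"uckmann--Rackwitz \cite{BR}.

\begin{lemma}\label{lem:vanishing}
\hfill
\begin{enumerate}
\item $\HH^i((\T^m\Omega_X)(j))=0$ if $j<0$ and $i<n-m$.
\item $\HH^0((\T^m\Omega_X)(j))=0$ if $j<m<n(p-1)$ and $j<n$.
\item $\HH^i((\T^m\Omega_\PP|_X)(j))=0$ if $i\leq1$ and $m\geq j+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler and conormal sequences give a bundle $\cE$ and exact sequences
\[
0\to\cO_X(-d)\to\cO_X(-1)^N\to\cE\to0,\qquad0\to\Omega_X\to\cE\to\cO_X\to0 .
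\]

(1) The first sequence presents $\T^m\cE$ as a quotient of a sum of copies of $\cO_X(-m)$. The kernel is filtered by bundles $(\T^{m-l}\cE)(-ld)$ with $l\geq1$. Induction on $m$ gives the vanishing for $\cE$ in place of $\Omega_X$. By the second sequence, $\T^m\cE/\T^m\Omega_X$ is filtered by bundles $\T^{m-l}\Omega_X$ with $l\geq1$. A second induction gives (1).

(2) Let $W$ be the standard representation of $\mathrm{GL}_n$. The representation $\T^mW$ is simple: its weight spaces are spanned by monomials, and the root vectors of the Lie algebra connect any two monomials. Its highest weight has the form $(p-1,\ldots,p-1,r,0,\ldots,0)$.

A simple module with highest weight $\lambda=(\lambda_1,\ldots,\lambda_{n-1},0)$ embeds in $\bigotimes_{i=1}^{n-1}\Sym^{\lambda_i}W$. Indeed, it is the socle of the Schur module, which is spanned by products of minors in that tensor product \cite[Chapter~4]{Green}. So the corresponding bundle associated with $\Omega_X$ is a subbundle of $\bigotimes_{i=1}^{n-1}\Sym^{\lambda_i}\cE$. Each factor has a resolution of length at most one by sums of line bundles, starting with copies of $\cO_X(-\lambda_i)$. The tensor product therefore has such a resolution of length at most $n-1$, starting with copies of $\cO_X(-|\lambda|)$. Since $\HH^1,\ldots,\HH^{n-1}$ vanish on these line bundles and their twists, its twist by $\cO_X(j)$ has $\HH^0=0$ for $j<|\lambda|$.

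If $m\leq(n-1)(p-1)$, this applies directly with $|\lambda|=m$. Otherwise $m=(n-1)(p-1)+r$ with $1\leq r\leq p-2$. Since $\det\Omega_X=\cO_X(-1)$, the bundle $(\T^m\Omega_X)(r)$ corresponds to $\lambda=(p-1-r,\ldots,p-1-r,0)$. Now $j-r<n-1\leq|\lambda|$ gives the vanishing.

(3) By the Euler sequence, $\T^m\Omega_\PP$ is a subbundle of a sum of copies of $\cO_\PP(-m)$. This gives the vanishing of $\HH^0$ whenever $m>j$. The quotient is filtered by the bundles $\T^{m-l}\Omega_\PP$ with $1\leq l\leq p-1$. This gives the vanishing of $\HH^1$ for $m\geq j+p$.
\end{proof}

\subsection{Frobenius neighborhoods}

Let $G$ be a vector bundle on a smooth variety $V$, and let $\mathcal{I}$ be the ideal of the diagonal in $V\times V$. Then $F^\ast F_\ast G=\operatorname{pr}_{1\ast}(\operatorname{pr}_2^\ast G\otimes\cO/\mathcal{I}^{[p]})$, and its fiber at a closed point $x$ is $G/\fm_x^{[p]}G$. The powers of $\mathcal{I}$ define the \textbf{canonical filtration} of $F^\ast F_\ast G$, with quotients $\T^m\Omega_V\otimes G$; compare \cite{Sun}. Its last nonzero step is $\omega_V^{p-1}\otimes G$.

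For $V=X$, the last step of $F^\ast\Phi G$ is therefore $G$. Define an exact functor $\Psi$ on vector bundles by
\begin{equation}\label{eq:Psi}
0\to G\to F^\ast\Phi G\to\Psi G\to0 .
\end{equation}
For a vector bundle $\cL$ on $\PP$, put $\Theta\cL:=(F^\ast F_\ast(\cL(p-1)))|_X$. Restriction gives natural surjections
\[
\Theta\cL\to F^\ast\Phi(\cL|_X)\to\Psi(\cL|_X),
\]
compatible with the canonical filtrations.

\begin{lemma}\label{lem:lefschetz}
If $\cL$ is a sum of line bundles $\cO_\PP(c)$ with $c\leq d-2p$, then $\HH^0(\Theta\cL)\to\HH^0(\Psi(\cL|_X))$ is bijective.
\end{lemma}

\begin{proof}
Assume $\cL=\cO_\PP(c)$. Put $j=c+p-1$ and $M=j+p-1\leq n-1$. Let $\Theta_M$ and $\Psi_M$ be the quotients of the two bundles which retain the graded pieces with $m\leq M$. They are zero if $M<0$.

By Lemma~\ref{lem:vanishing}(3), $\HH^0(\Theta\cL)\to\HH^0(\Theta_M)$ is bijective. By the conormal sequence, the kernel of $\Theta_M\to\Psi_M$ is filtered by bundles $(\T^{m-l}\Omega_X)(j-ld)$ with $l\geq1$ and $m\leq M$. Here $j-ld<0$ and $m-l\leq n-2$. So Lemma~\ref{lem:vanishing}(1) shows that $\HH^0(\Theta_M)\to\HH^0(\Psi_M)$ is bijective.

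The composite of these two bijections factors through $\HH^0(\Psi(\cL|_X))$. That space injects into $\HH^0(\Psi_M)$ by Lemma~\ref{lem:vanishing}(2), and the claim follows.
\end{proof}

\begin{proposition}\label{prop:acm}
Let $G$ be a vector bundle on $X$ with $H^i(G(j))=0$ for $0<i<n$ and all $j$. If $G$ is $(2p,t)$-split for some $t$, then $\HH^0(\Psi G)=\HH^0(\Psi(G_{\leq2p}))$.
\end{proposition}

\begin{proof}
The $R$-module $\Gamma_\ast G$ is maximal Cohen--Macaulay. Its minimal resolution over $S$ gives an exact sequence on $\PP$,
\[
0\to\cL_1\xrightarrow{\ \alpha=(\alpha',\alpha'')\ }\cL'\oplus\cL''\to G\to0 .
\]
Here $\cL'|_X=G_{\leq2p}$, while $\cL_1$ and $\cL''$ are sums of line bundles of degree below $-2p$. Let $\beta\colon\cL'\oplus\cL''\to\cL_1(d)$ be the other half of the matrix factorization, so that $\alpha\beta=f$ and $\beta\alpha=f$ \cite{Eisenbud}. The resulting periodic complex on $X$ is exact. Hence $\beta$ induces an embedding $\bar\beta\colon G\to\cL_1(d)|_X$ as a subbundle.

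Let $s\in\HH^0(\Psi G)$. Lemma~\ref{lem:lefschetz} applies to $\cL_1(d)$, so $\Psi(\bar\beta)s$ lifts to some $\sigma\in\HH^0(\Theta(\cL_1(d)))$. It also applies to $\cL''(d)$. Since $\alpha''\bar\beta=0$ on $X$, it gives $\Theta(\alpha'')\sigma=0$.

Fix a closed point $x\in X$, trivialize $\cO_\PP(1)$ near $x$, and put $\Lambda=\cO_{\PP,x}/\fm_x^{[p]}$. The value $\sigma(x)$ lies in $\cL_1\otimes\Lambda$. Its image $\alpha\sigma(x)$ lies in $\cL'\otimes\Lambda$ and maps to zero in $G\otimes\Lambda$. Since $\cL'|_X\to G$ is locally split, $\alpha\sigma(x)=fv$ for some $v\in\cL'\otimes\Lambda$. Applying $\beta$ gives
\[
f\cdot(\sigma(x)-\beta v)=0 .
\]
As $X$ is smooth, $f$ is a local coordinate at $x$. Its annihilator in $\Lambda$ is thus $(f^{p-1})\subseteq(f)$, and so $\sigma(x)\equiv\beta v$ modulo $f$. Since $\Psi(\bar\beta)$ is injective on fibers, $s(x)$ is the image of $v$. Thus $s(x)$ lies in the fiber of the subbundle $\Psi(G_{\leq2p})$, for every $x$.
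\end{proof}

\section{Failure of Frobenius generation}\label{sec:generation}

We construct the simple objects and prove the results stated in the introduction.

\subsection{The simple objects}

Put $Q_0=\cO_X$ and, for $b\geq1$,
\begin{equation}\label{eq:Q}
U_b:=H^0(\Phi Q_{b-1}),\qquad Q_b:=\coker(U_b\otimes\cO_X\to\Phi Q_{b-1}).
\end{equation}
Define surjections $\varpi_b\colon P_b\to Q_b$ by taking $\varpi_0$ to be the identity, and $\varpi_b$ to be $\Phi\varpi_{b-1}$ followed by the quotient map.

\begin{proposition}\label{prop:uniform}
For $N\gg0$ and general $f$, there is an integer $\tau\geq2p$ such that the following hold for all $b\geq0$.
\begin{enumerate}
\item If $b\geq1$, then $U_b\otimes\cO_X$ is a subbundle of $\Phi Q_{b-1}$. Thus $Q_b$ is a vector bundle.
\item The morphism $\varpi_b$ is $2\tau$-liftable.
\item The bundle $\Phi^jQ_b$ is $5\tau$-free for all $j\geq0$.
\item The bundles $P_b$ and $Q_b$ are $(3\tau,N)$-split.
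\end{enumerate}
\end{proposition}

\begin{proof}
We apply Propositions~\ref{prop:operators} and~\ref{prop:split} twice. First take $\delta=1/2$, let $\epsilon$ be the resulting constant, and put $\tau=\lfloor\epsilon N/8\rfloor$. For $N\gg0$ we obtain:
\begin{enumerate}[label=(\alph*)]
\item every $P_e$ is $(5\tau,\lfloor N/2\rfloor)$-split;
\item for every $q\geq p$, the ring $R/\fm^{[q]}R$ has no socle in degrees at most $(6\tau+1)q$.
\end{enumerate}
For $P_0=\cO_X$, (a) holds because $5\tau<d$. Next take $\delta=\epsilon/32$, and fix $l$ with $p^l\geq32/\epsilon$. For $N\gg0$ we obtain $t'\leq\epsilon N/32$ such that:
\begin{enumerate}[label=(\alph*),start=3]
\item $\Phi(\cO_X(-i))$ is $(p^l,t')$-split for all $i\geq0$.
\end{enumerate}
Enlarging $N$, assume $\tau\geq\max\{2p,\,p^l,\,3\epsilon N/32+2\}$.

We argue by induction on $b$. The case $b=0$ follows from (a). Let $b\geq1$. For $1\leq a<b$, (1) and $H^1(\cO_X)=0$ give $H^0(Q_a)=0$. Hence $H^0((\Phi Q_a)(-1))=H^0(Q_a(-1))=0$ for all $a<b$, as Lemma~\ref{lem:operations} requires.

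\smallskip
(1) We claim that $\Phi Q_{b-1}$ is $(0,\tau)$-split. Let $a<b$ and $1\leq i\leq l$, and suppose $Q_a$ is $(p^i-1,t)$-split. By (c) and Lemma~\ref{lem:operations}(2) and~(1), both $\Phi Q_a$ and $Q_{a+1}$ are $(p^{i-1}-1,\lceil t/p\rceil+t')$-split.

If $b\geq l$, apply this $l$ times starting from $Q_{b-l}$, which is $(p^l-1,N)$-split by (4). If $b<l$, apply it $b$ times starting from $Q_0$, which is $(p^b-1,0)$-split. In both cases, $\Phi Q_{b-1}$ is $(0,t)$-split with
\[
t\leq N/p^l+2(t'+1)\leq3\epsilon N/32+2\leq\tau .
\]
This proves the claim. Since $(\Phi Q_{b-1})_{\leq0}=U_b\otimes\cO_X$, (1) follows.

\smallskip
(2) By the claim and Lemma~\ref{lem:operations}(1), $\Phi Q_{b-1}\to Q_b$ is $\tau$-liftable. By induction and Lemma~\ref{lem:operations}(3), so is $\Phi\varpi_{b-1}$. Their composite is $2\tau$-liftable.

\smallskip
(3) Since $H^1(P_j(i))=0$ for all $i$, we have an exact sequence of $S$-modules
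\[
0\to\Gamma_\ast\Phi^j(U_b\otimes\cO_X)\to\Gamma_\ast\Phi^{j+1}Q_{b-1}\to\Gamma_\ast\Phi^jQ_b\to0 .
\]
The bundle $\Phi^{j+1}Q_{b-1}$ is $5\tau$-free by induction. By the long exact sequence of $\Tor$, it suffices to show that the first map is injective modulo $\fm$ in degrees $i\leq5\tau$. For $j=0$ this follows from the definition of $U_b$, as $\Gamma_\ast\Phi Q_{b-1}$ vanishes in negative degrees.

Let $q=p^j\geq p$. An element of degree $i$ in the first module is a tuple $\xi$ of elements of $R_{q-1+qi}$. Suppose its image lies in $\fm\Gamma_\ast\Phi^{j+1}Q_{b-1}$. For $u\in S_\tau$, the claim gives a morphism $\rho_u\colon\Phi Q_{b-1}\to U_b\otimes\cO_X(\tau)$ extending $u$. Applying $\Phi^j\rho_u$ shows that the entries of $u\xi$ lie in $\fm^{[q]}R$. This holds for every $u\in S_\tau$, so by (b) the entries of $\xi$ lie in $\fm^{[q]}R$. That is, $\xi$ vanishes modulo $\fm$.

\smallskip
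(4) The assertion for $P_b$ follows from (a). For $Q_b$, apply Lemma~\ref{lem:operations}(4) to $\varpi_b$ with $C=3\tau$ and $c=2\tau$, using (a), (2) and (3). Note that $2\tau+\lfloor N/2\rfloor\leq N$.
\end{proof}

\begin{proposition}\label{prop:one}
In the situation of Proposition~\ref{prop:uniform}, $\dim_k\HH^0(Q_b)=1$ for all $b\geq0$.
\end{proposition}

\begin{proof}
The case $b=0$ is clear, so it suffices to show $\HH^0(Q_{b+1})\cong\HH^0(Q_b)$. Write $P=P_b$, $Q=Q_b$, $c=2\tau$ and $C=c+2p\leq3\tau$. By Proposition~\ref{prop:uniform}(4), $P_{\leq C}\subseteq P$ and $Q_{\leq C}\subseteq Q$ are subbundles. The morphism $\varpi_b$ maps the first into the second.

We first show that $\HH^0(\Psi Q)=\HH^0(\Psi(Q_{\leq C}))$. By \eqref{eq:P}, no twist of $P$ has intermediate cohomology. So Proposition~\ref{prop:acm} applies to $P(c)$ and gives
\[
\HH^0(\Psi(P(c)))=\HH^0(\Psi(P_{\leq C}(c))).
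\]
Let $s\in\HH^0(\Psi Q)$ and $u\in S_c$. Since $u\colon Q\to Q(c)$ lifts to $P(c)$, the section $\Psi(u)s$ lies in $\Psi(Q_{\leq C}(c))$. Thus $\Psi(u)$ kills the image of $s$ in $\HH^0(\Psi(Q/Q_{\leq C}))$. But $\Psi(u)$ is an isomorphism over the open set where $u\neq0$, and these sets cover $X$. So that image is zero.

Now $Q_{\leq C}=\cL|_X$, where $\cL$ is a sum of line bundles $\cO_\PP(-i)$ with $i\geq0$. The bundle $F_\ast(\cL(p-1))$ on $\PP$ is a sum of line bundles. Their degrees are at most zero, because $H^0(\PP,\cL(-1))=0$. Only the trivial summands contribute to $\HH^0$, and therefore
\[
\HH^0(\Theta\cL)\cong H^0(\PP,\cL(p-1))=H^0(X,Q(p-1))=U_{b+1}.
\]
Together with Lemma~\ref{lem:lefschetz} and the previous paragraph, this shows that the composite
\[
U_{b+1}\subseteq\HH^0(\Phi Q)\cong\HH^0(F^\ast\Phi Q)\to\HH^0(\Psi Q)
\]
is bijective. By \eqref{eq:Psi}, the last map has kernel $\HH^0(Q)$. Hence $\HH^0(\Phi Q)/U_{b+1}\cong\HH^0(Q)$. Since $\HH^0(\cO_X)=k$ and $\HH^1(\cO_X)=0$, the left side is $\HH^0(Q_{b+1})$.
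\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N\gg0$ and $f$ general, so that $X$ is smooth and Proposition~\ref{prop:uniform} holds. We may also assume $f^{p-1}\notin\fm^{[p]}$, since this open condition holds for $x_1\cdots x_d$. Then $R$ and $X$ are $F$-split by Fedder's criterion \cite{Fedder}. In fact, $R$ is strongly $F$-regular, being a Gorenstein $F$-pure isolated singularity with negative $a$-invariant \cite{FW}. So $X$ is globally $F$-regular, as stated in the introduction.

By \eqref{eq:P}, the splitting gives $P_1=\cO_X\oplus P'_1$. Put $P'_0=\cO_X$ and $P'_b=\Phi^{b-1}P'_1$ for $b\geq1$. Then
\[
P_e=P'_0\oplus P'_1\oplus\cdots\oplus P'_e .
\]
For $b\geq1$, the map $\varpi_b$ factors through $\Phi^{b-1}\varpi_1$, and $\varpi_1$ kills the summand $\cO_X$. Hence $P'_b\to Q_b$ is surjective for every $b$.

By Proposition~\ref{prop:one}, $Q_b$ is nonzero, and
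\[
\Hom(P_e,Q_b)\cong H^0(F^e_\ast\cO_X\otimes Q_b)\cong H^0(F^{e\ast}Q_b)\subseteq\HH^0(Q_b)
\]
has dimension at most one for all $e$. It follows that $\Hom(P'_b,Q_b)$ is one-dimensional and $\Hom(P'_a,Q_b)=0$ for $a\neq b$. Since $\Hom(Q_a,Q_b)$ injects into $\Hom(P'_a,Q_b)$, we conclude that $\End(Q_b)=k$ and $\Hom(Q_a,Q_b)=0$ for $a\neq b$. The same holds for the duals $E_b:=Q_b^\vee$.

Put $\mathcal{T}_e=\langle Q_0,\ldots,Q_e\rangle$. By \eqref{eq:Q} and Proposition~\ref{prop:uniform}(1), we have $\mathcal{T}_{e+1}=\langle\cO_X,\Phi\mathcal{T}_e\rangle$. The categories $\langle P_e\rangle=\langle P_0,\ldots,P_e\rangle$ satisfy the same recursion, so $\mathcal{T}_e=\langle P_e\rangle$. Dualizing gives $\langle F^e_\ast\cO_X\rangle=\langle E_0,\ldots,E_e\rangle$, and Lemma~\ref{lem:ringel} proves (1).

By the same lemma, each nonzero summand of $P_e$ surjects onto some $Q_b$ with $b\leq e$. Since $\sum_{b\leq e}\dim\Hom(P_e,Q_b)=e+1$, a decomposition of $P_e$ has at most $e+1$ nonzero terms. So the $P'_b$ are indecomposable, which proves (2).

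By (1), every object of $\bigcup_e\langle F^e_\ast\cO_X\rangle$ has locally free cohomology sheaves. This excludes skyscraper sheaves, so $X$ is not $F$-thick. Likewise, $\bigcup_e\langle P_e\rangle$ is a proper thick subcategory of $\operatorname{Perf}(X)$. A set of compact objects with zero right orthogonal generates all compact objects as a thick subcategory \cite[Theorem~2.1]{Neeman}. So there is a nonzero $K\in D_{\operatorname{qc}}(X)$ such that $\mathbf{R}\Gamma(X,F^{e\ast}K)\cong\mathbf{R}\Hom(P_e,K)=0$ for all $e$.
\end{proof}

\subsection{Rational varieties}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
The first projection makes $Y$ a projective bundle over $\PP$. So $Y$ is smooth and rational, and it has a full exceptional collection of line bundles by \cite{Orlov}. It is a divisor of bidegree $(d,1)$, so $\omega_Y^{-1}=\cO_Y(1,\dim S_d-1)$ is ample.

The second projection is flat. Let $i\colon X\to Y$ be a fiber to which Theorem~\ref{thm:main} applies, and let $\mathcal{J}$ be its ideal. With $q=p^e$, we have
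\[
i_\ast i^\ast F^e_\ast\cO_Y=F^e_\ast(\cO_Y/\mathcal{J}^{[q]}).
\]
The sheaf $\cO_Y/\mathcal{J}^{[q]}$ is the pullback of a sheaf of finite length on the base. By flatness, it has a finite filtration with quotients $i_\ast\cO_X$. Hence $\mathbf{L}i^\ast F^e_\ast\cO_Y=i^\ast F^e_\ast\cO_Y$ is an iterated extension of copies of $F^e_\ast\cO_X$.

Suppose $F^e_\ast\cO_Y$ were a classical generator. Then $\mathbf{L}i^\ast\cO_y$ would lie in $\langle F^e_\ast\cO_X\rangle$ for every closed point $y\in X$. Its cohomology in degree zero is a skyscraper sheaf, which contradicts Theorem~\ref{thm:main}(1).
\end{proof}

\end{document}
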